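\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Continuity for the Dean--Kawasaki equation]{Continuity through vacuum for the Dean--Kawasaki equation with correlated noise in dimensions one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
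Fehrman and Gess constructed a unique $L^1$-valued solution of the Dean--Kawasaki equation with correlated Stratonovich noise. We prove that in dimensions one and two this solution is almost surely continuous in space and time for $t>0$, with a double logarithmic modulus, for every nonnegative integrable initial datum. The result includes the points at which the density vanishes, where the It\^o form of the equation has unbounded coefficients. The proof starts from Fehrman's discovery that an $H^{-1}$-estimate controls the logarithm of the solution. We find a scale-invariant form and a localized form of that estimate, and deduce pointwise lower bounds on small cylinders. We also show that these lower bounds fail in dimensions three and higher.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pointwise regularity of nonnegative solutions to the Dean--Kawasaki equation with correlated Stratonovich noise,
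\begin{equation}\label{dk}
\partial_t\rho=\Delta\rho-\nabla\cdot(\sqrt{\rho}\circ\dot\xi^F)\quad\text{in }(0,T)\times\T^d .
\end{equation}
Here $\xi^F$ is an $\R^d$-valued noise, white in time and correlated in space, whose variance $F_1$ does not depend on the point. Fehrman and Gess \cite{FG} proved that \eqref{dk} is well posed in the class of stochastic kinetic solutions. These solutions are continuous curves in $L^1(\T^d)$ with some Sobolev regularity at almost every time. To our knowledge it has been open, in every dimension, whether they are continuous functions of $(t,x)$. The noise term is a stochastic conservation law with the same scaling as the Laplacian, so it could conceivably create shocks, most plausibly at the edge of a vacuum. Our main result excludes this in dimensions one and two.

\begin{thm}[cf.\ Theorem~\ref{thm_main}, Corollary~\ref{cor_stab}]\label{thm_intro}
Let $d\in\{1,2\}$, let the noise satisfy Assumption~\ref{as_noise}, and let $\rho_0\in L^1(\T^d)$ be nonnegative. Then the stochastic kinetic solution of \eqref{dk} has a version that is continuous on $(0,T]\times\T^d$. There is an absolute constant $\gamma>0$ such that, for every $t_*\in(0,T)$, almost surely
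\[
|\rho(z)-\rho(z')|\le 2\Big(\log\log\frac1{|z-z'|}\Big)^{-\gamma}
\]
for all sufficiently close $z\neq z'$ in $[t_*,T]\times\T^d$. Moreover, the map from the initial datum in $L^1(\T^d)$ to the solution in $C([t_*,T]\times\T^d)$ is continuous in probability.
\end{thm}

The noise need not be small, the square root is not regularized, and no positivity of the solution is assumed. We do not decide whether solutions are continuous for $d\ge3$, nor whether the modulus is optimal. We do prove, in Proposition~\ref{prop_d3}, that the local lower bound on which the theorem rests is false for $d\geq3$.

Section~\ref{sec_sing} describes the difficulty created by the vacuum, and Section~\ref{sec_idea} explains how it is overcome. Section~\ref{sec_comp} separates our contribution from that of \cite{Feh}, and Section~\ref{sec_lit} reviews related work.

\subsection{Singular diffusion and stochastic parabolicity}\label{sec_sing}
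With $\kappa=F_1/8$, the It\^o form of \eqref{dk} is
\begin{equation}\label{dk_ito}
\dd\rho=\Delta(\rho+\kappa\log\rho)\dd t-\nabla\cdot(\sqrt\rho\dd\xi^F).
\end{equation}
Both the diffusion coefficient $1+\kappa/\rho$ and the transport coefficient $1/(2\sqrt\rho)$ are unbounded. In It\^o's formula for $\int S(\rho)$, the dissipation produced by the logarithm is cancelled exactly by the quadratic variation of the noise. Only the dissipation of the heat operator is left. The ellipticity ratio of \eqref{dk_ito} at the level $\eta$ is therefore of order $1/\eta$.

This does little harm to upper bounds, since $(\rho-m)_+$ does not see the vacuum when $m>0$. For lower bounds the situation is different. If $S$ measures how far $\rho$ lies below a level and $\phi$ is a cutoff, then It\^o's formula for $\int S(\rho)\phi^2$ contains a term of size $\int|\log(\rho\wedge1)||\Delta\phi^2|$. This is the flux of mass into a neighboring vacuum, and nothing in the energy estimate controls it. If it were large on small scales, a region of positive density could be drained faster than it diffuses, and the solution would be discontinuous.

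\subsection{The logarithm on small scales}\label{sec_idea}
Fehrman \cite{Feh} observed that the logarithmic term, although invisible in the energy estimate, has a useful sign in $H^{-1}$. It\^o's formula for the squared $H^{-1}$-distance from $\rho$ to its mean bounds the total mass times $\iint|\log(\rho\wedge1)|$. We use this mechanism twice.

First we replace the mean by a path of densities, built from one implicit Euler step of the logarithmic diffusion equation started from a small ball. This gives Proposition~\ref{prop_log}, which states roughly that
\begin{equation}\label{intro_log}
\rho(s,\cdot)\ge\delta\ \text{on }B_r\quad\Longrightarrow\quad
r^{-d-2}\int_s^{s+\tau r^2}\!\!\int_{B_r}|\log(\rho\wedge\delta)|\lesssim_\delta\tau
\end{equation}
in every moment. The bound is uniform in $r$, and it holds whatever the solution looks like outside the ball. This is the step that requires $d\le2$.

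The estimate \eqref{intro_log} is only of $L^1$-type in time, which is too weak for the usual De Giorgi iteration. We therefore apply the $H^{-1}$-estimate again at every step of the iteration, to the localized deficit $\phi(\lambda-\rho)_+^2$. When the set $\{\rho<\lambda\}$ is small, this bounds the logarithm on a cylinder by a small multiple of the logarithm on a larger one. The two estimates together give the pointwise lower bounds of Proposition~\ref{prop_lower}.

To obtain continuity at all points simultaneously, the probability that the oscillation fails to decay at one point must be smaller than the reciprocal of the number of small cylinders. The attempts to reduce the oscillation at different scales are not independent. We show that an attempt is very unlikely to fail late, and we restart it at the scale at which it fails. The failures then occupy disjoint time intervals, and their probabilities multiply.

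\subsection{Comparison to \cite{Feh}}\label{sec_comp}
The idea of controlling $\log\rho$ by an $H^{-1}$-estimate is due to \cite{Feh}. There it shows that the solution is positive almost everywhere, which is the key to well-posedness with non-stationary noise and no-flux boundary conditions. Pointwise regularity is not considered in that paper. Its estimate is global, and for the left side of \eqref{intro_log} it gives a bound that grows like a negative power of $r$. The scale-invariant estimate, the localized estimate, and the lower bounds that they imply are new.

\subsection{Comments on the literature}\label{sec_lit}
The equation goes back to Dean \cite{Dean} and Kawasaki \cite{Kaw}. Its version with correlated noise reproduces the large deviations of particle systems, see Fehrman and Gess \cite{FGldp}. The kinetic theory of \cite{FG} has been extended in many directions, recently by Ji, Sun, and Wu \cite{JSW} and by Liu and Zhang \cite{LZ}. The pointwise information that we know of consists of supremum bounds, and of lower bounds that hold with high probability for small noise and positive data. See Dirr, Fehrman, and Gess \cite{DFG} and Clini and Fehrman \cite{CF}, and see Dareiotis and Gess \cite{DGess} for supremum bounds for related degenerate equations.

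For uniformly parabolic equations without gradient noise, H\"older continuity was proved by Debussche, De Moor, and Hofmanov\'a \cite{DDH} and by Hsu, Wang, and Wang \cite{HWW}. The closest works with gradient noise are the following two. Dareiotis and Gerencs\'er \cite{DGer} proved local supremum bounds, a weak Harnack inequality, and almost sure continuity at each fixed point, for uniformly parabolic equations with bounded coefficients. Our Lemmas~\ref{lem_sup} and \ref{lem_harnack} are quantitative variants of their first two results, and the second uses the logarithmic test function of Moser \cite{Mos}. Agresti, Sauerbrey, and Veraar \cite{ASV} proved H\"older continuity for smooth linear transport noise by means of stochastic flows. Among their open problems they point to nonlinear transport noise, with \cite{FG} as an example. Neither work allows the singular coefficients of \eqref{dk_ito}.

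For deterministic singular equations, continuity was proved through an alternative between two cases by Caffarelli and Evans \cite{CE} and by DiBenedetto \cite{DiB}. We use an alternative of the same kind. The local theory of $\partial_tu=\Delta\log u$ assumes high integrability of $\log u$ or of its gradient, see DiBenedetto, Gianazza, and Liao \cite{DGL} and Liao \cite{Liao}. The threshold $d=2$ is also the threshold for the existence of integrable solutions of that equation on $\R^d$, see V\'azquez \cite{Vaz}. The use of $H^{-1}$ for nonlinear diffusions is classical \cite{Bre}.

\section{Continuity of solutions to \eqref{dk}}

Section~\ref{sec_set} fixes the noise and the approximating equations. Section~\ref{sec_up} contains the upper bounds, Section~\ref{sec_log} the scale-invariant estimate for the logarithm, and Section~\ref{sec_low} the lower bounds. The main theorem is proved in Section~\ref{sec_osc}. We assume $d\in\{1,2\}$ except in Section~\ref{sec_d3}, which treats higher dimensions.

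\subsection{The setting and the noise}\label{sec_set}

\begin{assumption}\label{as_noise}
Let $(\Omega,\F,(\F_t),\P)$ satisfy the usual conditions and carry independent $d$-dimensional $\F_t$-Brownian motions $\beta^k$. Let $f_k\in C^1(\T^d)$ and $\xi^F=\sum_kf_k\beta^k$. Assume that $F_1=\sum_kf_k^2$ is a positive constant and that $F_3=\sum_k|\nabla f_k|^2$ is finite and continuous.
\end{assumption}

In particular $\sum_kf_k\nabla f_k=0$. Fix a smooth nonincreasing $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\eta\ge0$ put
\[
\sigma_n(\eta)=\int_0^\eta\frac{\chi(y/n)}{2\sqrt{y+1/n}}\dd y,\qquad
\Phi_n(\eta)=\eta+\frac{F_1}2\int_1^\eta\sigma_n'(y)^2\dd y .
\]
The function $\Phi_n$ is concave and Lipschitz, and
\begin{equation}\label{coeff}
0\le\sigma_n(\eta)\le\sqrt\eta,\qquad \sigma_n'\ge0,\qquad 1\le\Phi_n'(\eta)\le1+\kappa/\eta .
\end{equation}
When the square root is replaced by $\sigma_n$, the It\^o form of \eqref{dk} is
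\begin{equation}\label{reg}
\dd\rho=\Delta\Phi_n(\rho)\dd t-\nabla\cdot(\sigma_n(\rho)\dd\xi^F).
\end{equation}
The following statements are all that we need from the kinetic theory.

\begin{thm}[{\cite[Theorem~1.1 and Sections~4, 5]{FG}}]\label{thm_fg}
Under Assumption~\ref{as_noise} the following hold.
\begin{enumerate}[(i)]
\item For nonnegative $\F_0$-measurable $\rho_0\in L^2(\Omega;L^2(\T^d))$, equation \eqref{reg} has a unique nonnegative adapted weak solution in $L^2(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1))$.
\item For nonnegative $\rho_0\in L^1(\T^d)$, equation \eqref{dk} has a unique stochastic kinetic solution, and its paths lie in $C([0,T];L^1)$.
\item In both cases mass is conserved, and any two solutions almost surely satisfy $\|\rho^1_t-\rho^2_t\|_{L^1}\le\|\rho_0^1-\rho_0^2\|_{L^1}$ for all $t$.
\item If $\rho_0$ is bounded, the solutions of \eqref{reg} converge in probability in $L^1([0,T]\times\T^d)$ to the solution of \eqref{dk}.
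\end{enumerate}
\end{thm}

Statement (iv) is the way in which the solution is constructed in \cite[Section~5]{FG}. See also the stability result in \cite[Section~2]{CF}. By (iii), ordered initial data give ordered solutions.

\textbf{Conventions.} Until the proof of Theorem~\ref{thm_main}, $\rho$ solves \eqref{reg} and we omit the index $n$. We fix $\delta\in(0,1]$. The letter $c$ denotes constants that depend only on $F_1$ and $\|F_3\|_\infty$. The letter $C$ denotes constants of the form $c\,\delta^{-e}$ with an absolute exponent $e$. A subscript, as in $C_N$, allows $c$ and $e$ to depend on that parameter. No constant depends on $n$. Suprema and infima in space are essential ones. Since $\rho$ is continuous in $L^2$, a bound that holds almost everywhere on a cylinder holds almost everywhere on each of its time slices.

\textbf{Rescaling.} For $r\in(0,\frac14]$, we call $\rho(s+r^2t,x_0+rx)$ a \emph{solution at scale $r$}. It solves \eqref{reg} on the torus of side $1/r$, with a shifted filtration, the same $F_1$, and $F_3$ replaced by $r^2F_3(x_0+r\,\cdot)$. The results of Sections~\ref{sec_up}--\ref{sec_low} concern solutions at any scale, again denoted by $\rho$, and their constants do not depend on $r$. They also hold conditionally on the initial $\sigma$-algebra, because they apply under $\P[\,\cdot\,|A]$ for every $A$ in it with $\P[A]>0$.

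We use two standard bounds for a continuous local martingale $M$ with $M_0=0$, see \cite[Chapter~IV]{RY}. For $x,y,\theta>0$,
\begin{equation}\label{exp}
\P\big[\sup(M-\tfrac\theta2\langle M\rangle)\ge x\big]\le e^{-\theta x},\qquad
\P\big[\sup|M|\ge x,\ \langle M\rangle\le y\big]\le2e^{-x^2/2y}.
\end{equation}

\begin{lem}\label{lem_max}
Let $X\ge0$ be a continuous semimartingale on $[0,\tau]$ with $\dd X=b\dd t+\dd M$. Then $\P[\sup X\ge x,\ X_0+\int_0^\tau b_+\le y]\le y/x$ for all $x,y>0$.
\end{lem}

\begin{proof}
Stop at the first time at which $X_0+\int_0^tb_+$ exceeds $y$. On $\{X_0\le y\}$ the stopped process $y+M$ dominates the stopped $X$. It is therefore a nonnegative supermartingale, and the maximal inequality applies.
\end{proof}

Both De Giorgi iterations below use the same cylinders. Given $R\in\{\frac14,\frac12\}$, $\tau\in(0,1]$ and $s_*\in\{0,\tau/2\}$, let
\[
Q^j=[s_j,\tau]\times B_{R_j},\qquad s_j=(1-2^{-j})s_*,\qquad R_j=\tfrac12(1+2^{-j})R .
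\]
Put $\tau_*=1$ if $s_*=0$ and $\tau_*=\tau$ otherwise. Choose smooth $0\le\phi_j\le1$, equal to $1$ on $Q^{j+1}$ and vanishing for $x\notin B_{R_j}$, with
\[
|\nabla\phi_j|^2+|\nabla^2\phi_j|\le c4^j,\qquad|\partial_t\phi_j|\le c2^j/\tau_* .
\]
We take $\phi_j$ independent of time if $s_*=0$, and equal to zero for $t\le s_j$ otherwise. Since $d\le2$, every $g$ that vanishes outside $B_1$ satisfies Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\iint g^4\le c\Big(\sup_t\int g^2\Big)\iint|\nabla g|^2 .
\end{equation}

\subsection{Upper bounds}\label{sec_up}

\begin{definition}\label{def_norm}
A \emph{normalized solution with parameter $\mu$} is a process $v=(\rho-m)/h$, where $\rho$ is a solution at scale $r$, $m\ge\delta/2$, $h>0$, and $r^2\|F_3\|_\infty(m+h)\le\mu^2h^2$.
\end{definition}

If $b\in[0,1]$ and $g\in(0,1]$, then $(v-b)/g$ is normalized with parameter $2\mu/g$. We have $\dd v=\nabla\cdot(\Phi'(\rho)\nabla v)\dd t+G\cdot\dd\beta$ with $G=-h^{-1}(\nabla(\sigma(\rho)f_k))_k$. On $\{v>0\}$, by \eqref{coeff} and $\sum f_k\nabla f_k=0$,
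\[
\Phi'(\rho)\le\Lambda:=1+2\kappa/\delta,\qquad|G|^2\le2(\Phi'(\rho)-1)|\nabla v|^2+\mu^2(1+v).
\]
Let $S$ be convex, with $S''$ bounded and $S=0$ on $(-\infty,0]$, and let $\phi\geq0$ be Lipschitz. It\^o's formula (Appendix~\ref{sec_ito}) shows that the drift of $\int S(v)\phi^2$ is at most
\begin{equation}\label{drift}
\int\Big(-S''\phi^2|\nabla v|^2+2\Lambda S'\phi|\nabla\phi||\nabla v|+\tfrac12\mu^2(1+v)S''\phi^2+S|\partial_t\phi^2|\Big),
\end{equation}
and that its martingale part $M$ satisfies $\dd\langle M\rangle\le(\int S'|G|\phi^2)^2\dd t$.

\begin{lem}\label{lem_sup}
Let $v$ be normalized with parameter $H\ge1$, let $\tau\in(0,1]$, and let $s_*\in\{0,\tau/2\}$. Let $\mathcal I=\{v_0\le0\text{ on }B_{1/2}\}$ if $s_*=0$, and $\mathcal I=\Omega$ otherwise. For every $a>0$,
\[
\P\Big[\mathcal I,\ \int_0^\tau\!\!\int_{B_{1/2}}v_+^2\le a,\ \sup_{[s_*,\tau]\times B_{1/4}}v>1\Big]\le C\tau_*^{-1}H^2a^{1/8}.
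\]
\end{lem}

\begin{proof}
Take $R=\frac12$, $\lambda_j=1-2^{-j}$ and $Y_j=\iint_{Q^j}(v-\lambda_j)_+^2$. Fix $j$, put $w=(v-\lambda_{j+1})_+$, and let
\[
X_t=\int w_t^2\phi_j^2+\int_0^t\!\!\int|\nabla w|^2\phi_j^2 .
\]
On $\{w>0\}$ we have $1+v\le c4^j(v-\lambda_j)^2$. By \eqref{drift} and Young's inequality, the drift $b$ of $X$ satisfies $\int_0^\tau b_+\le C4^j\tau_*^{-1}H^2Y_j$. Also $X_0=0$ on $\mathcal I$. H\"older's inequality, \eqref{lady}, and $|\{w>0\}\cap Q^j|\le4^{j+1}Y_j$ give
\[
Y_{j+1}\le c\,(\sup X+4^jY_j)(4^jY_j)^{1/2}.
\]
Let $y\le1$ and apply Lemma~\ref{lem_max} with $x=y^{3/4}$. We obtain
\[
\P[\mathcal I,\ Y_j\le y,\ Y_{j+1}>c8^jy^{5/4}]\le C4^j\tau_*^{-1}H^2y^{1/4}.
\]
Put $y_j=a^{(9/8)^j}$. We may assume that $a$ is so small that $c8^jy_j^{1/8}\le1$ for all $j$, since otherwise the claim is trivial. Then
\[
\sum_j\P[\mathcal I,\ Y_j\le y_j,\ Y_{j+1}>y_{j+1}]\le C\tau_*^{-1}H^2a^{1/8}.
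\]
Outside these events, $\mathcal I$ and $Y_0\le a$ imply $Y_j\to0$. Hence $v\le1$ on $[s_*,\tau]\times B_{1/4}$.
\end{proof}

The next lemma shows that an upper bound persists for a short time, except with very small probability.

\begin{lem}\label{lem_prop}
Let $v$ be normalized with parameter $1$. For all $N\ge1$ and $\tau\in(0,1]$,
\[
\P\Big[v_0\le0\text{ on }B_1,\ \ v\le1\text{ on }[0,\tau]\times B_1,\ \sup_{[0,\tau]\times B_{1/4}}v>\tau^{1/4}\Big]\le C_N\tau^N .
\]
\end{lem}

\begin{proof}
Let $q\ge4$ be even. Let $S(v)=v_+^q$ for $v\le1$, continued quadratically to a $C^2$ function. Let $\zeta$ be a cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$. On the event in the statement, \eqref{drift} and Young's inequality bound the drift of $\int S(v)\zeta^q$ by
\[
C_q\int(v_+\zeta)^{q-2}\le\tau^{-1}\int(v_+\zeta)^q+C_q\tau^{q/2-1}.
\]
Apply Lemma~\ref{lem_max} to $e^{-t/\tau}\int S(v)\zeta^q$. Outside an event of probability $C_q\tau^{q/8}$ we get $\sup_t\int_{B_{1/2}}v_+^q\le e\tau^{3q/8}$.

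The process $\tilde v=2\tau^{-1/4}v-1$ is normalized with parameter $4\tau^{-1/4}$, and $\tilde v_+^2\le(2\tau^{-1/4}v_+)^q$. Thus $\int_0^\tau\int_{B_{1/2}}\tilde v_+^2\le C_q\tau^{q/8}$. By Lemma~\ref{lem_sup} with $s_*=0$, we have $\tilde v\le1$ on $[0,\tau]\times B_{1/4}$ outside a further event of probability $C_q\tau^{q/64-1/2}$. It remains to choose $q$ large.
\end{proof}

\begin{lem}\label{lem_harnack}
Let $\nu,\tau,\vartheta\in(0,1)$, and let $\ve=\frac12\exp(-C(\nu\tau\vartheta)^{-8})$ with $C$ large enough. If $v$ is normalized with parameter $\ve$, then
\[
\P\Big[|\{v_0\le0\}\cap B_{1/2}|\ge\nu,\ \ v\le1\text{ on }[0,\tau]\times B_1,\ \sup_{[\tau/2,\tau]\times B_{1/4}}v>1-\ve\Big]\le\vartheta .
\]
\end{lem}

\begin{proof}
We work on the event defined by the first two conditions. Put $g=2\ve$ and $\ell=\log(1/g)$. Fix a convex $\psi\in C^2(\R)$ with $y-1\le\psi(y)\le y_+$, $\psi\geq0$, $0\le\psi'\le1$ and $\psi''\le c$. Let $S(v)=\psi(-\log(1+g-v))$ for $v\le1$, continued quadratically. For $v\le1$,
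\[
0\le S\le\ell,\qquad (S')^2\le S''\le cg^{-2}.
\]
Let $\phi$ be the multiple of $(1-|x|^2)_+$ with $\int\phi^2=1$. Put $w=S(v)$, $\bar w=\int w\phi^2$ and $D=\int|\nabla w|^2\phi^2$. By \eqref{drift},
\[
\dd\bar w\le(C-\tfrac12D)\dd t+\dd M,\qquad\dd\langle M\rangle\le(2\Lambda D+c)\dd t .
\]
We also have $\bar w_0\le(1-4\nu')\ell$, where $4\nu'=\nu\min_{B_{1/2}}\phi^2$. Apply the first bound in \eqref{exp} with $\theta=1/(4\Lambda)$. Outside an event of probability $\vartheta/2$, for all $t\le\tau$,
\[
\bar w_t+\frac14\int_0^tD\le(1-4\nu')\ell+C/\vartheta\le(1-3\nu')\ell .
\]
The weight $\phi^2$ is uniformly log-concave on $B_1$, so $\int(w-\bar w)^2\phi^2\le cD$ by the Brascamp--Lieb inequality \cite{BL}. Hence the set
\[
E=\{w\ge(1-2\nu')\ell\}\cap([0,\tau]\times B_{1/2})
\]
has measure at most $c/(\nu'^2\ell)$.

Let $g'=g^{1-\nu'}\ge g$. Where $v>1-g'$, we have $w\ge(1-\nu')\ell-2\ge(1-2\nu')\ell$. The process $\tilde v=2(v-1+g')/g'$ is normalized with parameter $2$ and is at most $2$. Therefore $\int_0^\tau\int_{B_{1/2}}\tilde v_+^2\le4|E|$. By Lemma~\ref{lem_sup} with $s_*=\tau/2$, we have $\tilde v\le1$ on $[\tau/2,\tau]\times B_{1/4}$ outside an event of probability $C\tau^{-1}(\nu'^2\ell)^{-1/8}\le\vartheta/2$. This means that $v\le1-g'/2\le1-\ve$ there.
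\end{proof}

\subsection{A scale-invariant estimate for the logarithm}\label{sec_log}
We measure the singular part of the flux by the nonincreasing function
\[
\LL(\eta)=(\Phi(\delta/4)-\Phi(\eta))_+ .
\]
As $n\to\infty$ it converges to $(\delta/4-\eta)_++\kappa\log_+(\delta/4\eta)$. Put $T_\delta=\delta/(64\kappa)$.

\begin{prop}\label{prop_log}
Let $\nu\in[0,1]$, and suppose that $|\{\rho_0<\delta\}\cap B_1|\le\nu$ almost surely. Then for all $p\ge2$ and $\tau\le T_\delta/2$,
\[
\E\Big[\Big(\int_0^\tau\!\!\int_{B_1}\LL(\rho)\Big)^p\Big]\le C_p(\tau+\nu)^p .
\]
\end{prop}

\begin{proof}
\textbf{Reduction to data supported in the ball.} Put $h=\delta(1-\nu/|B_1|)\in[\delta/2,\delta]$, $f=h\one_{B_1}$, and $E=\{\rho_0\ge\delta\}\cap B_1$. The function $h|B_1||E|^{-1}\one_E$ lies below $\rho_0$. Since the equation preserves order and $\LL$ is nonincreasing, we may assume that $\rho_0$ equals this function. Then $\rho_0-f$ has mean zero, is supported in $B_1$, and satisfies $\|\rho_0-f\|_{L^2}^2\le2\nu$. By Poincar\'e's inequality on $B_1$,
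\begin{equation}\label{init}
\|\rho_0-f\|_{\dot H^{-1}}^2\le c\nu .
\end{equation}
Here and below $\dot H^{-1}$ refers to the torus of side $1/r$.

\textbf{The comparison path.} Subtract a constant from $\Phi$ so that $\Phi(h)=0$, and extend $\Phi$ with slope one to $(-\infty,0)$. Let $u\in H^1$ solve
\begin{equation}\label{resolvent}
\Phi^{-1}(u)-T_\delta\Delta u=f
\end{equation}
on the torus. It exists as the minimizer of a strictly convex coercive functional. Every weak subsolution $\underline u$ satisfies $\underline u\le u$, as one sees by testing with $(\underline u-u)_+$, and the analogous statement holds for supersolutions. Put $w=\Phi^{-1}(u)$. Comparison with constants gives $0\le w\le h$, and hence $u\leq0$. Integration of \eqref{resolvent} gives $\int w=\int f\le c$. We claim that
\begin{equation}\label{barrier}
u\ge-(1+6\kappa)\quad\text{on }B_1 .
\end{equation}
On the fundamental cube centered at the origin, define $\underline u=-(1+6\kappa)-\kappa b$, where
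\[
b(x)=4(|x|^2-1)\ \text{ for }|x|\le1,\qquad b(x)=2\log(2|x|^2-1)\ \text{ for }|x|\ge1 .
\]
The function $b$ is $C^1$, and $-4\le b\le0$ on $B_1$. Because $d\le2$,
\[
\Delta b=8d\le16\ \text{ in }B_1,\qquad-\Delta b=\big(8d+16(2-d)|x|^2\big)e^{-b}\ge16e^{-b}\ \text{ outside }B_1 .
\]
By \eqref{coeff}, $-\Phi(\eta)\le h+\kappa\log(h/\eta)$ for $0<\eta\le h$. Since $\underline u<0$, this gives
\[
\Phi^{-1}(\underline u)\le he^{(h+\underline u)/\kappa}\le he^{-6-b}.
\]
Recall that $16\kappa T_\delta=\delta/4$. In $B_1$ we have $f+T_\delta\Delta\underline u\ge h-\delta/4\ge h/2\ge\Phi^{-1}(\underline u)$. Outside $B_1$ we have $T_\delta\Delta\underline u\ge\frac\delta4e^{-b}\ge\Phi^{-1}(\underline u)$. On the boundary of the cube the outer normal derivative of $\underline u$ is nonpositive. Hence $\underline u$ is a weak subsolution on the torus, and \eqref{barrier} follows.

For $t\le T_\delta/2$ put $\theta=t/T_\delta$ and
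\[
\bar\rho_t=f+t\Delta u=(1-\theta)f+\theta w .
\]
This path has the same mass as $\rho$.

\textbf{The $H^{-1}$-estimate.} Let $z$ solve $-\Delta z=\rho-\bar\rho$, and let $Z=\int|\nabla z|^2=\|\rho-\bar\rho\|^2_{\dot H^{-1}}$. For $g\in L^2$ we have $\sum_i\|\partial_ig\|_{\dot H^{-1}}^2\le\|g\|_{L^2}^2$. It\^o's formula therefore gives
\begin{equation}\label{Z}
\dd Z\le-2\int(\rho-\bar\rho)(\Phi(\rho)-u)\dd t+F_1\int\sigma(\rho)^2\dd t+\dd M,
\end{equation}
with $M=2\sum_k\iint\sigma(\rho)f_k\nabla z\cdot\dd\beta^k$. Since $\int\sigma(\rho)^2\le\int\rho\le c$, the second term is at most $c\dd t$, and $\dd\langle M\rangle\le cZ\dd t$.

Because $u=\Phi(w)$, we have $(\rho-w)(\Phi(\rho)-u)\ge0$. Thus
\[
(\rho-\bar\rho)(\Phi(\rho)-u)\ge(1-\theta)(\rho-f)(\Phi(\rho)-u).
\]
Outside $B_1$, the product $\rho(\Phi(\rho)-u)$ can be negative only where $0<\rho<w$. There \eqref{coeff} gives
\[
\rho(\Phi(w)-\Phi(\rho))\le w^2+\kappa\rho\log(w/\rho)\le(1+\kappa)w,
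\]
and the integral of $w$ is at most $c$. Inside $B_1$, by \eqref{barrier} and $h\ge\delta/2$,
\[
(\rho-h)(\Phi(\rho)-u)=(\rho-h)\Phi(\rho)+(\rho-h)|u|\ge\tfrac\delta4\LL(\rho)-c .
\]
Inserting these bounds and \eqref{init} in \eqref{Z}, and using $\theta\le\frac12$, we obtain
\[
Z_t+\frac\delta4\int_0^t\!\!\int_{B_1}\LL(\rho)\le c(\nu+t)+M_t .
\]
The Burkholder--Davis--Gundy and Young inequalities give
\[
\E\big[\sup_{t\le\tau}|M_t|^p\big]\le c_p\E\big[(\tau\sup_{t\le\tau} Z_t)^{p/2}\big]\le\epsilon\,\E\big[\sup_{t\le\tau} Z_t^p\big]+c_p\epsilon^{-1}\tau^p
\]
for every $\epsilon>0$. After stopping to make the moments finite, we absorb the first term on the right and conclude.
\end{proof}

\subsection{Lower bounds}\label{sec_low}
The second inequality of the next lemma is the localized form of the $H^{-1}$-estimate. Its usefulness comes from the factor $A_t^{1/3}$.

\begin{lem}\label{lem_local}
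Let $\lambda\in[\delta/2,1/\delta]$ and $S(\eta)=\frac12(\lambda-\eta)_+^2$. Let $0\le\phi\le1$ be smooth and vanish for $x\notin B_R$, where $R\le1$. Suppose that $1+|\nabla\phi|^2+|\nabla^2\phi|+|\partial_t\phi|\le J$. Put
\[
A_t=|\{\rho_t<\lambda\}\cap B_R|,\qquad K_t=\int_{B_R}\LL(\rho_t).
\]
There are continuous martingales $M,M'$ with $\dd\langle M\rangle+\dd\langle M'\rangle\le CJA_t^2\dd t$ such that
\begin{align}
\dd\int\phi^2S(\rho)+\int\phi^2|\nabla(\lambda-\rho)_+|^2\dd t&\le CJ(K_t+A_t)\dd t+\dd M,\label{loc1}\\
\dd\|\phi S(\rho)\|_{H^{-1}(\R^d)}^2+C^{-1}\int\phi^2\LL(\rho)\dd t&\le CJ(A_t^{1/3}K_t+A_t)\dd t+\dd M'.\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Let $\Psi$ and $\Gamma$ vanish on $[\lambda,\infty)$ and satisfy $\Psi'=S'\Phi'$ and $\Gamma'=S'\sigma'$. By \eqref{coeff},
\begin{equation}\label{psi}
0\le\Psi\le C(\LL+\one_{[0,\lambda)}),\qquad S\Psi\ge C^{-1}\LL,\qquad S+|\Gamma|+|S'\sigma|\le C\one_{[0,\lambda)} .
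\end{equation}
For the middle inequality, note that $S\ge\delta^2/32$ and $\Psi\ge\frac\delta4\LL$ on $[0,\delta/4]$. It\^o's formula gives, in the sense of distributions,
\begin{equation}\label{Sform}
\begin{split}
\dd S(\rho)&=\big(\Delta\Psi-S''|\nabla\rho|^2+\tfrac12S''F_3\sigma^2\big)\dd t-\sum_kN_k\cdot\dd\beta^k,\\
N_k&=\nabla(\Gamma f_k)+(S'\sigma-\Gamma)\nabla f_k ,
\end{split}
\end{equation}
where all nonlinearities are evaluated at $\rho$ and $F_3$ is the rescaled coefficient. For a Lipschitz function $\psi$ vanishing outside $B_R$, integration by parts and Minkowski's inequality give
\begin{equation}\label{qv}
\sum_k\Big|\int\psi N_k\Big|^2\le C\|\psi\|_{W^{1,\infty}}^2A_t^2 .
\end{equation}
Testing \eqref{Sform} with $\phi^2$ and using \eqref{psi} and \eqref{qv} proves \eqref{loc1}.

For \eqref{loc2}, extend $\phi S(\rho)$ by zero to $\R^d$ and let $z=(1-\Delta)^{-1}(\phi S(\rho))\ge0$. For $d\le2$, the kernel of $(1-\Delta)^{-1}$ and its gradient belong to $L^{3/2}(\R^d)$. Hence
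\begin{equation}\label{zbound}
\|z\|_{W^{1,\infty}}\le c\|\phi S(\rho)\|_{L^3}\le CA_t^{1/3}.
\end{equation}
Apply It\^o's formula to $\|\phi S(\rho)\|_{H^{-1}}^2=\int z\phi S(\rho)$, as justified in Appendix~\ref{sec_ito}. The term containing $-S''|\nabla\rho|^2$ is nonpositive because $z\geq0$. Since $\Delta z=z-\phi S(\rho)$, the term containing $\Delta\Psi$ is
\begin{align*}
2\int\Psi\Delta(\phi z)&=-2\int\phi^2S\Psi+2\int\Psi(\phi z+2\nabla\phi\cdot\nabla z+z\Delta\phi)\\
&\le-C^{-1}\int\phi^2\LL(\rho)+CJA_t^{1/3}(K_t+A_t),
\end{align*}
by \eqref{psi} and \eqref{zbound}. The terms containing $\partial_t\phi$ and $F_3$ are at most $CJA_t$. Writing
\[
\phi N_k=\nabla(\phi\Gamma f_k)-\Gamma f_k\nabla\phi+\phi(S'\sigma-\Gamma)\nabla f_k
\]
shows that the It\^o correction $\sum_k\|\phi N_k\|_{H^{-1}}^2$ is also at most $CJA_t$. Finally, \eqref{qv} with $\psi=2\phi z$ bounds $\langle M'\rangle$.
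\end{proof}

\begin{lem}\label{lem_inf}
Let $R\in\{\frac14,\frac12\}$, $\tau\in(0,1]$, $s_*\in\{0,\tau/2\}$ and $g\in(0,1)$, and let $\delta/2\le\lambda-g<\lambda\le1/\delta$. Let $\mathcal I=\{\rho_0\ge\lambda\text{ on }B_R\}$ if $s_*=0$, and $\mathcal I=\Omega$ otherwise. Put $H=1/(g\tau_*)$. If $0<a\le(CH)^{-400}$ with $C$ large enough, then for every $N\ge1$,
\[
\P\Big[\mathcal I,\ \sup_{t\le\tau}|\{\rho_t<\lambda\}\cap B_R|\le a,\ \int_0^\tau\!\!\int_{B_R}\LL(\rho)\le1,\ \inf_{[s_*,\tau]\times B_{R/2}}\rho<\lambda-g\Big]\le c_Na^N .
\]
\end{lem}

\begin{proof}
\textbf{The recursion.} Let $\lambda_j=\lambda-g(1-2^{-j})$ and
\[
a_j=\sup_{t\in[s_j,\tau]}|\{\rho_t<\lambda_j\}\cap B_{R_j}|,\qquad V_j=|\{\rho<\lambda_j\}\cap Q^j|,\qquad W_j=\iint_{Q^j}\LL(\rho).
\]
Apply Lemma~\ref{lem_local} on $[s_j,\tau]$ with level $\lambda_j$, cutoff $\phi_j$, and $J=c4^jH$. On $\mathcal I$ the initial terms vanish. Let $M_j,M_j'$ be the martingales, started from zero at time $s_j$, and put $m_j=\sup|M_j|+\sup|M'_j|$. By \eqref{loc1}, the function $w_j=\phi_j(\lambda_j-\rho)_+$ satisfies
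\[
\sup_t\int w_j^2+\iint|\nabla w_j|^2\le CJ(W_j+V_j+m_j).
\]
Moreover $w_j\ge g2^{-j-1}$ on $\{\rho<\lambda_{j+1}\}\cap Q^{j+1}$. Let $\Theta_j=C16^jH^4$. From \eqref{loc2}, Chebyshev's inequality, and \eqref{lady} we obtain
\begin{equation}\label{rec}
\begin{aligned}
W_{j+1}&\le\Theta_j(a_j^{1/3}W_j+V_j+m_j),& a_{j+1}&\le\Theta_j(W_j+V_j+m_j),\\
V_{j+1}&\le\Theta_j^2(W_j+V_j+m_j)^2,&\langle M_j\rangle+\langle M_j'\rangle&\le\Theta_ja_jV_j .
\end{aligned}
\end{equation}

\textbf{The induction.} Put $y_1=a^{1/4}$ and $y_{j+1}=y_j^{21/20}$. The hypothesis on $a$ ensures that $8\Theta_j\le y_j^{-1/20}$ for all $j\ge1$, and in particular $8\Theta_0\le a^{-1/80}$.

On the event in the statement, $a_0\le a$, $V_0\le a$ and $W_0\le1$. By \eqref{exp}, we have $m_0\le a^{1/2}$ outside an event of probability $4\exp(-a^{-1/2})$. Then $W_1\le3\Theta_0a^{1/3}\le y_1$. Since also $a_1\le a$ and $V_1\le a$, the bounds
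\begin{equation}\label{ind}
W_j\le y_j,\qquad a_j\le y_j^{9/10},\qquad V_j\le y_j^{3/2}
\end{equation}
hold for $j=1$.

Suppose that \eqref{ind} holds for some $j$. The quadratic variations in \eqref{rec} are then at most $\Theta_jy_j^{12/5}$. By \eqref{exp}, $m_j\le y_j^{23/20}$ outside an event of probability $4\exp(-y_j^{-1/20})$. In that case \eqref{rec} gives
\[
W_{j+1}\le3\Theta_jy_j^{23/20}\le y_j^{22/20},\qquad a_{j+1}\le3\Theta_jy_j\le y_j^{19/20},\qquad V_{j+1}\le y_j^{19/10}.
\]
These bounds imply \eqref{ind} for $j+1$. The exceptional probabilities sum to at most $c_Na^N$. Outside the exceptional events $V_j\to0$, and so $\rho\ge\lambda-g$ on $[s_*,\tau]\times B_{R/2}$.
\end{proof}

We now combine the two $H^{-1}$-estimates. The resulting bounds assume nothing about the solution outside the ball.

\begin{prop}\label{prop_lower}
Let $\alpha=1/2000$. For all $\lambda\in[\delta,1/\delta]$, $\tau\in(0,1]$ and $N\ge1$,
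\begin{align}
\P\Big[\rho_0\ge\lambda\text{ on }B_1,\ \inf_{[0,\tau]\times B_{1/4}}\rho<\lambda-\tau^\alpha\Big]&\le C_N\tau^N,\label{low1}\\
\P\Big[|\{\rho_0<\lambda\}\cap B_1|\le\tau^{500},\ \inf_{[\tau/2,\tau]\times B_{1/8}}\rho<\lambda-2\tau^\alpha\Big]&\le C_N\tau^N.\label{low2}
\end{align}
\end{prop}

\begin{proof}
By conditioning, we may assume in each case that the condition on $\rho_0$ holds almost surely. We may also assume that $\tau\le1/C$ for a large $C$. In particular $\tau\le T_\delta/2$ and $g:=\tau^\alpha\le\delta/4$. In this proof, \emph{likely} means outside an event of probability $C_N\tau^N$. In both cases Proposition~\ref{prop_log} and Chebyshev's inequality show that it is likely that
\begin{equation}\label{Wsmall}
\int_0^\tau\!\!\int_{B_1}\LL(\rho)\le\tau^{1/2}.
\end{equation}

\textbf{Proof of \eqref{low1}.} Use \eqref{loc1} with $R=1$ and a time-independent cutoff equal to $1$ on $B_{1/2}$. Since $\langle M\rangle_\tau\le C\tau$, it is likely that $\sup|M|\le\tau^{1/3}$. Together with \eqref{Wsmall} this gives $\sup_{t\le\tau}\int_{B_{1/2}}(\lambda-\rho_t)_+^2\le C\tau^{1/3}$. Therefore
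\[
\sup_{t\le\tau}|\{\rho_t<\lambda-g/2\}\cap B_{1/2}|\le C\tau^{1/3-2\alpha}\le\tau^{1/4}.
\]
Apply Lemma~\ref{lem_inf} with $R=\frac12$, $s_*=0$, level $\lambda-g/2$, drop $g/2$, and $a=\tau^{1/4}$. Its hypothesis holds because $H=2\tau^{-\alpha}$ and $400\alpha<\frac14$.

\textbf{Proof of \eqref{low2}.} Let $\hat\rho$ be the solution with initial value $\max(\rho_0,\lambda\one_{B_1})$. By \eqref{low1}, it is likely that $\hat\rho\ge\lambda-g$ on $[0,\tau]\times B_{1/4}$. The $L^1$-contraction gives $\|\hat\rho_t-\rho_t\|_{L^1}\le\lambda\tau^{500}$ for all $t$. Hence it is likely that
\[
\sup_{t\le\tau}|\{\rho_t<\lambda-3g/2\}\cap B_{1/4}|\le2\lambda\tau^{500-\alpha}\le\tau^{450}.
\]
Apply Lemma~\ref{lem_inf} with $R=\frac14$, $s_*=\tau/2$, level $\lambda-3g/2$, drop $g/2$, and $a=\tau^{450}$. Now $H=2\tau^{-1-\alpha}$, and $400(1+\alpha)<450$.
\end{proof}

\subsection{Decay of the oscillation}\label{sec_osc}
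We return to the original variables. Fix a point $(\bar t,\bar x)$. For parameters $L\ge64$ and $r_0\le\frac14$ with $r_0^2\le\bar t$, put
\[
r_i=r_0L^{-i},\qquad t_i=\bar t-r_{i+1}^2,\qquad Q_i=[t_i,\bar t]\times B_{r_i}(\bar x).
\]
We write $\rho(Q)\subset I$ if $\rho\in I$ almost everywhere on $Q$. For an interval $I=[m,m+\omega]$ and a parameter $\ve_1$, let
\[
I^-=[m,m+(1-\ve_1)\omega],\qquad I^+=[m+\ve_1\omega,m+\omega].
\]

\begin{prop}\label{prop_step}
There are $L\le C$, $\ve_1\in[e^{-C},\frac14]$ and $r_0\in[e^{-C},\delta/4]$ with the following property. For every $i\ge0$ and every deterministic interval $I\subset[0,1/\delta]$ of length at least $4\delta$, there are events $E_j(i,I)\in\F_{t_{i+j+1}}$, $j\ge0$, such that
\begin{equation}\label{Ej}
\P[E_j(i,I)\,|\,\F_{t_i}]\le L^{-24(j+1)} .
\end{equation}
If $\rho(Q_i)\subset I$ and none of these events occurs, then $\rho(Q_{i+1})\subset I^-$ or $\rho(Q_{i+1})\subset I^+$.
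\end{prop}

\begin{proof}
\textbf{The constants.} We measure lengths in units of $r_i$ and times in units of $r_i^2$, and we take $\bar x=0$. In these units the interval $J_j=[t_{i+j},t_{i+j+1}]$ has length $\tau_j=L^{-2j-2}(1-L^{-2})$.

The number $L$ must be large in terms of $\delta$ and of the constants in Lemma~\ref{lem_prop} and Proposition~\ref{prop_lower} for $N=25$. Each requirement below is met by some $L\le C$, and none involves $\ve_1$. Given $L$, put $\nu=\tau_0^{500}$, and let $\ve$ be given by Lemma~\ref{lem_harnack} for $\nu$, $\tau_0$ and $\vartheta=L^{-24}$. Then $\ve\ge e^{-C}$. Put $\ve_1=\ve/4$ and $r_0=\ve^2\delta^2/c$, with $c$ large. With this choice, $(\rho-m')/h$ is normalized with parameter $\ve$ at every scale $r\le r_0$, provided that $m'\ge\delta/2$, $m'+h\le1/\delta$ and $h\ge\ve\delta$.

\textbf{The events.} Write $I=[m,m+\omega]$ and let
\[
A=\big\{|\{\rho(t_i)<m+\omega/2\}\cap B_{1/2}|\ge\nu\big\}\in\F_{t_i}.
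\]
For $j\ge1$ define radii, upper levels, and lower levels by
\[
\varrho_j=2^{-5}(1+2^{1-j}),\qquad u_j=m+\omega-\ve_1\omega(1+2^{1-j}),\qquad l_j=m+\tfrac\omega4(1+2^{-j}).
\]
For a set of times $J$, let $\Pi_j(J)$ be the following statement: $\rho\le u_j$ on $J\times B_{\varrho_j}$ if $A$ occurs, and $\rho\ge l_j$ on $J\times B_{\varrho_j}$ if it does not. Define
\begin{align*}
E_0&=\{\rho(J_0\times B_1)\subset I,\ \Pi_1(\{t_{i+1}\})\text{ fails}\},\\
E_j&=\{\rho(J_j\times B_1)\subset I,\ \Pi_j(\{t_{i+j}\})\text{ holds},\ \Pi_{j+1}(J_j)\text{ fails}\}\quad\text{for }j\ge1 .
\end{align*}
These events have the stated measurability. If $\rho(Q_i)\subset I$ and none of them occurs, then $\Pi_{j+1}(J_j)$ holds for all $j\ge1$ by induction. The intervals $J_j$, $j\geq1$, cover $[t_{i+1},\bar t)$, and $\varrho_j\ge2^{-5}\ge1/L$. Hence $\rho(Q_{i+1})\subset I^-$ on $A$ and $\rho(Q_{i+1})\subset I^+$ on $A^c$.

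\textbf{The first step.} On $A$, apply Lemma~\ref{lem_harnack} to $v=(\rho-m-\omega/2)/(\omega/2)$. Its conclusion $v\le1-\ve$ is the bound $\rho\le u_1$. This proves \eqref{Ej} for $j=0$ on $A$.

On $A^c$, apply \eqref{low2} on the ball $B_{1/2}$, with $\lambda=m+\omega/2$ and $\tau=4\tau_0$. This is allowed because $2^d\nu\le(4\tau_0)^{500}$. It gives
\[
\rho(t_{i+1})\ge m+\omega/2-2(4\tau_0)^\alpha\ge l_1\quad\text{on }B_{1/16},
\]
except with conditional probability $C(4\tau_0)^{25}\le L^{-24}$.

\textbf{The later steps.} Let $j\ge1$ and $d_j=\varrho_j-\varrho_{j+1}=2^{-5-j}$. Cover $B_{\varrho_{j+1}}$ by at most $c4^j$ balls of radius $d_j/4$ centered in it. The concentric balls of radius $d_j$ lie in $B_{\varrho_j}$. Rescale each of them to the unit ball. Then $J_j$ has length $\tau_j'=\tau_j/d_j^2\le L^{-j-1}$.

On $A$, apply Lemma~\ref{lem_prop} to $v=(\rho-u_j)/(m+\omega-u_j)$. On $E_j$ this process is at most $1$ on the cylinder and initially nonpositive on the ball. The conclusion of the lemma gives
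\[
\rho\le u_j+2\ve_1\omega(\tau_j')^{1/4}\le u_j+\ve_1\omega2^{-j}=u_{j+1}.
\]
On $A^c$, apply \eqref{low1} with $\lambda=l_j\in[\delta,1/\delta]$. Its conclusion gives $\rho\ge l_j-(\tau_j')^\alpha\ge l_{j+1}$, provided that $L^\alpha\ge2/\delta$. In both cases, summing over the balls,
\[
\P[E_j\,|\,\F_{t_{i+j}}]\le C4^jL^{-25(j+1)}\le L^{-24(j+1)} .\qedhere
\]
\end{proof}

\begin{prop}\label{prop_osc}
Take the constants of Proposition~\ref{prop_step}, and let $i_*\geq1$ be an integer with $(1-\ve_1)^{i_*/2}<4\delta^2$. Then
\[
\P\big[\rho\le1/\delta\text{ on }Q_0,\ \osc_{Q_{i_*}}\rho>4\delta\big]\le L^{-5i_*}.
\]
\end{prop}

\begin{proof}
On the event $\{\rho\le1/\delta\text{ on }Q_0\}$ we construct pairs $(i,I)$ with $\rho(Q_i)\subset I$, starting from $(0,[0,1/\delta])$. As long as $i<i_*$ and $|I|\ge4\delta$, we proceed as follows.
\begin{itemize}
\item If no $E_j(i,I)$ occurs, we pass to $(i+1,I^\pm)$, with a sign given by Proposition~\ref{prop_step}. We record that sign.
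\item Otherwise let $j$ be the smallest index for which $E_j(i,I)$ occurs. We pass to $(i+j+1,I)$ and record the integer $j+1$, which we call a delay.
\end{itemize}
If the procedure ends with $|I|<4\delta$, then $i\le i_*$ at that moment, and $\osc_{Q_{i_*}}\rho\le4\delta$. Otherwise it ends with $i\ge i_*$, and fewer than $i_*/2$ signs have been recorded. The sum $D$ of the delays is then at least $i_*/2$.

The record is a word of length at most $i_*$ in the alphabet $\{+,-,1,2,\dots\}$. For a fixed word, all the pairs $(i,I)$ are deterministic. A delay that leads from $i$ to $i'$ requires an event in $\F_{t_{i'}}$ whose probability given $\F_{t_i}$ is at most $L^{-24(i'-i)}$. By successive conditioning, a fixed word with $D\ge i_*/2$ is recorded with probability at most $L^{-24D}\le L^{-6i_*}L^{-12D}$. The sum over these words is at most
\[
L^{-6i_*}\sum_{l=0}^{i_*}\Big(2+\sum_{j\ge1}L^{-12j}\Big)^l\le L^{-6i_*}3^{i_*+1}\le L^{-5i_*}.\qedhere
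\]
\end{proof}

For $t_*\in(0,T)$ and a function $g$ on $[t_*,T]\times\T^d$, let $\varpi(g;r)$ be the essential supremum of $|g(z)-g(z')|$ over pairs of points with $|z-z'|\le r$.

\begin{thm}\label{thm_main}
Let $d\in\{1,2\}$ and let Assumption~\ref{as_noise} hold. There is an absolute constant $\gamma>0$ with the following property. For all $t_*\in(0,T)$ and $\mathfrak m>0$ there is $\delta_0>0$ such that, for all $\delta\le\delta_0$,
\begin{equation}\label{main}
\P\big[\varpi\big(\rho;\exp(-\exp(\delta^{-1/\gamma}))\big)>\delta\big]\le\delta^{1/10}.
\end{equation}
This holds for every solution of \eqref{dk} with nonnegative initial datum of mass at most $\mathfrak m$, and for every solution of \eqref{reg} whose datum is in addition bounded. These solutions have versions that are continuous on $(0,T]\times\T^d$ and satisfy the modulus of Theorem~\ref{thm_intro}.
\end{thm}

\begin{proof}
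We first treat \eqref{reg}. In this proof $c_*$ may depend on $F_1$, $\|F_3\|_\infty$, $t_*$, $T$ and $\mathfrak m$.

\textbf{Boundedness.} Put $y(t)=\E\|\rho_t\|_{L^2}^2$. It\^o's formula and conservation of mass give $y'\le-2\E\|\nabla\rho\|_{L^2}^2+\|F_3\|_\infty\mathfrak m$. By the inequalities of Nash and Jensen, $y'\le c_*-c_*^{-1}y^{1+2/d}$. Hence $y\le c_*$ on $[t_*/4,T]$.

Let $K\ge2$. Fix a scale $r\le\frac14$ with $r^2\le t_*/4$, and cover $[t_*/2,T]\times\T^d$ by at most $c_*$ images of $[\frac12,1]\times B_{1/4}$ under rescalings at that scale. We choose them so that the images of $[0,1]\times B_{1/2}$ lie in $[t_*/4,T]\times\T^d$. The process $v=(\rho-K/2)/(K/2)$ is normalized with parameter $c$, for the choice $\delta=1$ in Definition~\ref{def_norm}. On each cylinder, Markov's inequality gives $\int_0^1\int_{B_{1/2}}v_+^2\le1/K$ except with probability $c_*/K$. Lemma~\ref{lem_sup} then yields
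\begin{equation}\label{bounded}
\P\Big[\sup_{[t_*/2,T]\times\T^d}\rho>K\Big]\le c_*K^{-1/8}.
\end{equation}

\textbf{The oscillation on all cylinders.} Let $\delta$ be small, so that $r_0^2\le t_*/2$. There is a grid of at most $c_*r_0^{-4}L^{4i_*+2}$ points $(\bar t,\bar x)\in[t_*,T]\times\T^d$ with the following property: any two points of $[t_*,T]\times\T^d$ at distance at most $r_{i_*+1}^2/4$ lie in one of the corresponding cylinders $Q_{i_*}$. Proposition~\ref{prop_osc} and \eqref{bounded} with $K=1/\delta$ give
\[
\P\big[\varpi(\rho;r_{i_*+1}^2/4)>4\delta\big]\le c_*\delta^{1/8}+c_*r_0^{-4}L^{2-i_*}.
\]
Recall that $L\le C$ and $\ve_1,r_0\ge e^{-C}$. We can therefore choose $i_*\le e^C$ so that the hypothesis of Proposition~\ref{prop_osc} holds and $r_0^{-4}L^{2-i_*}\le\delta$. Then $r_{i_*+1}^2/4\ge\exp(-\exp C)$. For small $\delta$, this $C$ is at most an absolute power of $1/\delta$. Replacing $\delta$ by $\delta/4$ proves \eqref{main} for \eqref{reg}, uniformly in $n$.

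\textbf{Passing to the limit.} The functional $\varpi(\,\cdot\,;r)$ is lower semicontinuous on $L^1$, as one sees along subsequences that converge almost everywhere. By Theorem~\ref{thm_fg}(iv), the bound \eqref{main} passes to solutions of \eqref{dk} with bounded data. By Theorem~\ref{thm_fg}(iii), applied to the data $\rho_0\wedge j$, it passes to all integrable data.

\textbf{The continuous version.} Apply the Borel--Cantelli lemma to \eqref{main} with $\delta=2^{-j}$. Almost surely, $\varpi(\rho;r)\le2(\log\log(1/r))^{-\gamma}$ for all small $r$. The averages of $\rho$ over small balls in $[t_*,T]\times\T^d$ then converge uniformly to a continuous function. This function equals $\rho$ almost everywhere and has the same modulus. Both functions are continuous in time with values in $L^1$, so they agree at every time. Letting $t_*\to0$ along a sequence completes the proof.
\end{proof}

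\begin{cor}\label{cor_stab}
In the setting of Theorem~\ref{thm_main}, let $\rho_0^j\to\rho_0$ in $L^1(\T^d)$. Then the solutions of \eqref{dk} converge in probability in $C([t_*,T]\times\T^d)$. For a fixed bounded datum, the solutions of \eqref{reg} converge in the same sense to the solution of \eqref{dk}.
\end{cor}

\begin{proof}
For small $r$ we have $\sup|g|\le\varpi(g;r)+cr^{-d-1}\|g\|_{L^1}$ on $[t_*,T]\times\T^d$. Apply this to the difference of two solutions, and use \eqref{main} and Theorem~\ref{thm_fg}.
\end{proof}

\subsection{The lower bound in higher dimensions}\label{sec_d3}
For $d\ge3$, a small ball surrounded by vacuum does not retain a positive lower bound for any fixed fraction of its diffusive time. Thus \eqref{low1} is false, and a continuity theorem in these dimensions would need a different argument.

\begin{prop}\label{prop_d3}
Let $d\ge3$, and let $\rho^{n,r}$ be the solution of \eqref{reg} at scale $r$ with initial value $\one_{B_1}$. For all $\lambda,\tau\in(0,1]$,
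\[
\lim_{r\to0}\limsup_{n\to\infty}\P\big[\rho^{n,r}\ge\lambda\text{ on }[0,\tau]\times B_{1/4}\big]=0 .
\]
\end{prop}

\begin{proof}
Let $\psi$ be a smooth probability density supported in $B_{1/4}$. Let $g$ be the mean zero solution of $-\Delta g=\psi-r^d$ on the torus of side $1/r$. Its Fourier series gives
\[
\|g\|_\infty\le r^d\sum_{p\in2\pi r\mathbb Z^d\setminus\{0\}}|\hat\psi(p)||p|^{-2}.
\]
Since $d\ge3$, this is bounded uniformly in $r$. Hence so is $\int|\nabla g|^2=\int g\psi$.

Test \eqref{reg} with $g$ and use conservation of mass. With $c$ now depending on $d$ as well,
\[
\int_0^\tau\!\!\int\Phi_n(\rho)\psi\le r^d\int_0^\tau\!\!\int\Phi_n(\rho)+c+M_\tau,\qquad\E[M_\tau^2]\le c .
\]
By Jensen's inequality for the concave function $\Phi_n$, the first term on the right is at most $\tau\Phi_n(|B_1|r^d)$. On the event in the statement, the left side is at least $\tau\Phi_n(\lambda)$. For small $r$,
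\[
\lim_{n\to\infty}\big(\Phi_n(\lambda)-\Phi_n(|B_1|r^d)\big)\ge\kappa\log\frac{\lambda}{|B_1|r^d},
\]
and the right side tends to infinity as $r\to0$. Chebyshev's inequality for $M_\tau$ completes the proof.
\end{proof}

\appendix

\section{The uses of It\^o's formula}\label{sec_ito}

For fixed $n$ the coefficients of \eqref{reg} are Lipschitz, and the solution belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$. It\^o's formula for $\int S(\rho)\phi$, with $S\in C^2$ and $S''$ bounded, is proved in \cite{Kry}. See also \cite[Section~3]{DGer}. The formula extends to squares of positive parts by dominated convergence, since their second derivatives are bounded pointwise limits of continuous functions. This justifies \eqref{drift} and \eqref{Sform}. Formula \eqref{Z} is It\^o's formula for the squared norm in the Hilbert space $\dot H^{-1}$.

In \eqref{loc2}, the drift of $g=\phi S(\rho)$ contains the term $-\phi S''|\nabla\rho|^2$, which is only in $L^1$. Let $\zeta_\epsilon$ be an even, nonnegative mollifier. By \eqref{Sform}, $\zeta_\epsilon*g$ is an $H^{-1}(\R^d)$-valued It\^o process, and we apply It\^o's formula to its squared norm. The drift of $g$ is then tested against $z_\epsilon=\zeta_\epsilon*\zeta_\epsilon*z\ge0$. The $L^1$ term therefore contributes a nonpositive amount, and we discard it before passing to the limit. Mollification does not increase the It\^o correction. Since $g$ is bounded and compactly supported, $z_\epsilon\to z$ in $W^{1,\infty}\cap H^2$ at each time, with bounds that are uniform in time and in $\Omega$. The functions $\Psi(\rho)$, $\Gamma(\rho)$ and $S'(\rho)\sigma(\rho)$ are bounded for fixed $n$. The remaining terms therefore converge by dominated convergence, and the stochastic integrals converge by the It\^o isometry.

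\begin{thebibliography}{99}

\bibitem{ASV} A.~Agresti, M.~Sauerbrey, and M.~Veraar. A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise. arXiv:2511.12692, 2025.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{Bre} H.~Brezis. Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations. In \emph{Contributions to Nonlinear Functional Analysis}. Academic Press, 1971.

\bibitem{CE} L.~A. Caffarelli and L.~C. Evans. Continuity of the temperature in the two-phase Stefan problem. \emph{Arch. Ration. Mech. Anal.}, 81:199--220, 1983.

\bibitem{CF} A.~Clini and B.~Fehrman. A central limit theorem for nonlinear conservative SPDEs. arXiv:2310.19924, 2023.

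\bibitem{DGer} K.~Dareiotis and M.~Gerencs\'er. Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs. \emph{J. Differential Equations}, 262:615--632, 2017.

\bibitem{DGess} K.~Dareiotis and B.~Gess. Supremum estimates for degenerate, quasilinear stochastic partial differential equations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:1765--1796, 2019.

\bibitem{Dean} D.~Dean. Langevin equation for the density of a system of interacting Langevin processes. \emph{J. Phys. A}, 29:L613, 1996.

\bibitem{DDH} A.~Debussche, S.~De Moor, and M.~Hofmanov\'a. A regularity result for quasilinear stochastic partial differential equations of parabolic type. \emph{SIAM J. Math. Anal.}, 47:1590--1614, 2015.

\bibitem{DiB} E.~DiBenedetto. Continuity of weak solutions to certain singular parabolic equations. \emph{Ann. Mat. Pura Appl.}, 130:131--176, 1982.

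\bibitem{DGL} E.~DiBenedetto, U.~Gianazza, and N.~Liao. Two remarks on the local behavior of solutions to logarithmically singular diffusion equations and its porous-medium type approximations. arXiv:1305.0378, 2013.

\bibitem{DFG} N.~Dirr, B.~Fehrman, and B.~Gess. Conservative stochastic PDE and fluctuations of the symmetric simple exclusion process. arXiv:2012.02126, 2020.

\bibitem{Feh} B.~Fehrman. Stochastic PDEs with correlated, non-stationary Stratonovich noise of Dean--Kawasaki type. arXiv preprint, April 2025.

\bibitem{FGldp} B.~Fehrman and B.~Gess. Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. \emph{Invent. Math.}, 234:573--636, 2023.

\bibitem{FG} B.~Fehrman and B.~Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.}, 248:20, 2024.

\bibitem{HWW} E.~P. Hsu, Y.~Wang, and Z.~Wang. Stochastic De Giorgi iteration and regularity of stochastic partial differential equations. \emph{Ann. Probab.}, 45:2855--2866, 2017.

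\bibitem{JSW} X.~Ji, Y.~Sun, and Z.~Wu. Dean--Kawasaki equation with Biot--Savart and Keller--Segel interactions: existence and large deviations. arXiv:2605.13479, 2026.

\bibitem{Kaw} K.~Kawasaki. Stochastic model of slow dynamics in supercooled liquids and dense colloidal suspensions. \emph{Physica A}, 208:35--64, 1994.

\bibitem{Kry} N.~V. Krylov. A relatively short proof of It\^o's formula for SPDEs and its applications. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 1:152--174, 2013.

\bibitem{Liao} N.~Liao. A sufficient condition for the continuity of solutions to a logarithmic diffusion equation. arXiv:1703.06248, 2017.

\bibitem{LZ} R.~Liu and R.~Zhang. Well-posedness of the obstacle problem for generalized Dean--Kawasaki equation. arXiv:2605.15501, 2026.

\bibitem{Mos} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.}, 17:101--134, 1964.

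\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{Vaz} J.~L. V\'azquez. \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}. Oxford University Press, 2006.

\end{thebibliography}

\end{document}
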